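\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\evin}{\mathrm{in}}
\newcommand{\evout}{\mathrm{out}}

\begin{document}

\title{A short proof of the lower bounds for halting, returning
and reversible graph-walking automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph-walking automaton is a finite automaton
that moves along the edges of a labelled graph.
Martynova and Okhotin proved that,
for an automaton with $n$ states and $k$ directions,
an equivalent halting automaton may need $2(n-1)(k-3)$ states,
and so may an equivalent automaton that accepts only at the initial node.
Their bound for the two properties together is $4(n-1)(k-3)$,
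and for reversibility it is $4(n-1)(k-3)-1$.
This paper gives a short self-contained proof of these results,
and raises the first two bounds to $2n(k-2)$ and the last two to $4n(k-2)$.
Every input used in the proof is a Cayley graph without short cycles,
in which all nodes but two or three have the same label.
\end{abstract}

\tableofcontents

\section{Introduction}

A graph-walking automaton (GWA) stands at a node of a graph,
reads its label, and uses a finite control to choose the edge to follow.
The model can be viewed as a robot in a maze;
no such robot explores all mazes,
as shown by Budach~\cite{Budach}
(see also Fraigniaud et al.~\cite{FIPPP}).
It can also be viewed as a common generalization
of two-way and tree-walking automata.

An automaton of this kind may run forever,
it may accept far from where it started,
and its steps may be impossible to undo.
All three defects can be removed by Sipser's method~\cite{Sipser}
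of walking around a tree of configurations,
which was applied to reversible computation
by Lange, McKenzie and Tapp~\cite{LMT},
and to GWA by Kunc and Okhotin~\cite{KO}.
Martynova and Okhotin~\cite{MO} reduced the number of states
in these constructions and, as their main result,
proved them asymptotically optimal.
The table lists their bounds, for $n$ states and $k$ directions,
next to the lower bounds proved here.

\begin{center}
\small
\begin{tabular}{l|c|c|c}
 & upper~\cite{MO} & lower~\cite{MO} & lower, this paper \\
\hline
returning & $2nk+n$ & $2(n-1)(k-3)$ & $2n(k-2)$ \\
halting & $2nk+1$ & $2(n-1)(k-3)$ & $2n(k-2)$ \\
returning and halting & $4nk+1$ & $4(n-1)(k-3)$ & $4n(k-2)$ \\
reversible & $4nk+1$ & $4(n-1)(k-3)-1$ & $4n(k-2)$
\end{tabular}
\end{center}

\noindent
As in~\cite{MO}, the lower bounds hold for all $n \geqslant 2$,
over a signature that depends only on $k$.
The range of $k$ is extended from $k \geqslant 4$ to $k \geqslant 3$.

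The original proof, which appears to be the only one in the literature,
obtains the two factors of each bound separately.
The factor $2(k-3)$ comes from a gadget called a diode,
through a case analysis of the ways an automaton can fall into its traps.
The factor $n-1$ comes from another family of graphs,
and two simulation lemmas justify replacing their edges with diodes.

The new proof needs neither gadgets nor simulations,
and it obtains both factors at once.
The witness automaton follows the periodic path $www\ldots$,
with $w=a^{n-1}b$, in search of a goal.
It joins this path by a side edge,
and there are $n(k-2)$ side edges per period.
A returning or a halting automaton has to find this edge again from far away,
while seeing the same label everywhere.
It therefore repeats a cycle of states.
The word of directions along this cycle is shown to be conjugate to a power of $w$,
which ties every state of the cycle to a single position relative to the path.
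Hence each side edge needs two states of its own, one at either end.

Three ideas are taken from Martynova and Okhotin~\cite{MO}:
to use the periodicity of a computation on identically labelled nodes;
to force a visit to a node by changing its label;
and to double the bound by showing that the way back after success
must differ from the way back after failure.
The two facts about groups used below
(Lemmata~\ref{lemma_girth} and~\ref{lemma_commute})
are classical, and their proofs are included.

Section~\ref{section_definitions} gives the definitions.
Section~\ref{section_upper} recalls the upper bounds;
nothing later depends on it.
The witnesses are constructed in Section~\ref{section_witness},
the main lemma is proved in Section~\ref{section_trips},
and the four lower bounds are deduced
in Sections~\ref{section_returning}--\ref{section_reversible}.

\section{Graph-walking automata and three subclasses}\label{section_definitions}

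The model is that of Kunc and Okhotin~\cite{KO}, as used in~\cite{MO}.

\begin{definition}
A \emph{signature} consists of a finite set $D$ of directions,
with a map $d \mapsto -d$ satisfying $-(-d)=d$;
a finite set $\Sigma$ of labels,
with a non-empty subset $\Sigma_0$ of initial labels;
and a set $D_\sigma \subseteq D$ for each $\sigma \in \Sigma$.

A \emph{graph} over it has a finite set of nodes $V$,
an initial node $v_0$, a labelling $\lambda \colon V \to \Sigma$,
and a node $v+d$ defined exactly for $v \in V$ and $d \in D_{\lambda(v)}$.
It is required that $(v+d)+(-d)=v$,
and that $\lambda(v) \in \Sigma_0$ if and only if $v=v_0$.
\end{definition}

A direction may be its own opposite; for odd $k=|D|$ this is unavoidable.

\begin{definition}
A \emph{graph-walking automaton} has a finite set of states $Q$,
an initial state $q_0$, a set of accepting pairs $F \subseteq Q \times \Sigma$,
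and a partial function $\delta$ on $(Q \times \Sigma) \setminus F$,
with $\delta(q,\sigma) \in Q \times D_\sigma$.
Its computation starts in the configuration $(q_0,v_0)$,
and passes from $(q,v)$ to $(q',v+d)$ whenever $\delta(q,\lambda(v))=(q',d)$.
The graph is accepted if a configuration $(q,v)$
with $(q,\lambda(v)) \in F$ is reached.
Two automata are \emph{equivalent} if they accept the same graphs.
\end{definition}

\begin{definition}
An automaton is \emph{halting} if it has no infinite computation on any graph,
and \emph{returning} if $F \subseteq Q \times \Sigma_0$.
It is \emph{reversible} if
\begin{itemize}
\item all transitions into a state $q$ use the same direction $d(q)$;
\item for all $q$ and $\sigma$,
	at most one state $p$ has $\delta(p,\sigma)=(q,d(q))$;
\item it is returning, and each initial label occurs in at most one accepting pair.
\end{itemize}
\end{definition}

\section{Upper bounds recalled}\label{section_upper}

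The next theorem is included so that both sides of the estimates
can be checked in one place.
The method is that of~\cite{Sipser,LMT,KO,MO};
it is described by two events per configuration,
as done by Arif~\cite{Arif} for two-way automata.

\begin{theorem}[Martynova and Okhotin~\cite{MO}]\label{theorem_upper}
Every GWA with $n$ states and $k$ directions is equivalent to
a halting automaton with $2nk+1$ states,
to a reversible and halting automaton with $4nk+1$ states,
and to a returning automaton with $2nk+n$ states.
\end{theorem}

\begin{proof}
Let the automaton remember the direction $d(p)$ of its last move.
It then has $nk$ states $p \in Q \times D$
and a separate initial state, which is never re-entered.
On a given input, consider its initial configuration $\gamma_0$
and all configurations $(p,v)$ for which $v-d(p)$ is defined.
Join each of them to its successor, called its \emph{parent}.
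The input is accepted if and only if
the component of $\gamma_0$ contains an accepting configuration;
a component with such a configuration is a tree rooted there.
The children of $(p,v)$ are all at the node $v-d(p)$,
and their states are determined by $p$ and the label of that node.
Order them by a fixed order on the states.

Each configuration $\gamma$ has two \emph{events}.
The event $\evin(\gamma)$ is followed by $\evin$ of the first child of $\gamma$,
or by $\evout(\gamma)$ if there are no children.
The event $\evout(\gamma)$ is followed by $\evin$ of the next sibling;
failing that, by $\evout$ of the parent;
failing that, by $\evin(\gamma)$.
These rules permute the events of each component.
On a tree they form a single cycle, the depth-first traversal.

For $\gamma=(p,v) \neq \gamma_0$,
represent $\evin(\gamma)$ by a state $p^{\evin}$ at the node $v-d(p)$,
and $\evout(\gamma)$ by a state $p^{\evout}$ at $v$.
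Each rule becomes one transition.
The states $p^{\evout}$ and $p^{\evin}$ are entered
only in the directions $d(p)$ and $-d(p)$, respectively,
and the old state is determined by the new state and the old label.
The \emph{tour} starts with $\evout(\gamma_0)$,
represented by one extra state at $v_0$,
and ends when the next event would be $\evin(\gamma_0)$.
It does end, since $\evin(\gamma_0)$ precedes $\evout(\gamma_0)$
in a finite permutation.
It ends at $v_0$, in a state determined by $\lambda(v_0)$.

The halting automaton makes the tour,
and accepts at $\evout(\gamma)$ if $\gamma$ is accepting.
The reversible automaton accepts there only if $\gamma=\gamma_0$.
Otherwise it passes to $\evin(\gamma)$
in a second copy of the $2nk$ non-initial states.
That copy has no transitions at $\evout$ of accepting configurations;
it completes the tour and accepts at its end.

The returning automaton runs the original $n$-state automaton
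until it accepts in some $(q,v)$, and accepts too if $v=v_0$.
Otherwise it traverses the trees with roots of the form $((q,d),v)$,
passing from $\evout$ of each root to $\evin$ of the next.
One of these trees contains $\gamma_0$,
and the automaton accepts when the next event would be $\evin(\gamma_0)$.
\end{proof}

\section{Construction of the witnesses}\label{section_witness}

Let $k \geqslant 3$, and let $D$ be any set of $k$ directions
containing three distinct directions $a$, $-a$ and $b$.
The signature $S_k$ has a \emph{blank} label $c$,
a single initial label $c_0$, a \emph{goal} label $c_{acc}$,
and a \emph{signpost} label $c_d$ for each $d \in D$.
Every label allows all $k$ directions.

\begin{definition}
For $n \geqslant 2$, let $w=w_0 \ldots w_{n-1}=a^{n-1}b$.
The automaton $A_{n,k}$ over $S_k$ has the residues modulo $n$ as its states.
It starts in the state $0$, accepts on $c_{acc}$ in every state,
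and has the transitions
\[
	(i,c) \mapsto (i+1,w_i), \qquad
	(i,c_0) \mapsto (i+1,w_i), \qquad
	(i,c_d) \mapsto (i-1,-d).
\]
\end{definition}

Its inputs will be finite quotients of a tree.
A word over $D$ is \emph{reduced} if it has no factor $d(-d)$.
Reduced words form a group $\Phi$
under concatenation followed by cancellation of such factors;
$|g|$ denotes the length of $g \in \Phi$.
Joining each $g$ to $gd$ in the direction $d$
turns $\Phi$ into an infinite $k$-regular tree $T$.

The first lemma states that $\Phi$ is residually finite.
For free groups this goes back to Schreier~\cite{Schreier};
for the connection with girth, see Biggs~\cite{Biggs}.

\begin{lemma}\label{lemma_girth}
For every $\ell$, there is a homomorphism of $\Phi$ onto a finite group $\Gamma$
that maps no element $g$ with $0<|g| \leqslant \ell$ to the identity.
\end{lemma}

\begin{proof}
Let $U=\{g \in \Phi : |g| \leqslant \ell\}$.
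For each $d \in D$, the map $g \mapsto gd$ is a partial injection of $U$,
inverse to the map for $-d$.
Extend these maps to permutations $\pi_d$ of $U$ with $\pi_{-d}=\pi_d^{-1}$:
for a pair $d \neq -d$, extend one map arbitrarily and take the inverse;
for $d=-d$, add fixed points.
This defines a right action of $\Phi$ on $U$,
in which each $g \in U$ sends $1$ to $g$.
Let $\Gamma$ be the resulting permutation group.
\end{proof}

The second lemma is a special case of the description
of commuting elements in free products~\cite[Sect.~4.1]{MKS}.

\begin{lemma}\label{lemma_commute}
If $g \in \Phi$ commutes with $w^t$ for some $t \neq 0$,
then $g$ is a power of $w$.
\end{lemma}

\begin{proof}
Let $i=|g|+1$. The reduced form $z$ of $gw^i$ ends with $b$,
because at most $|g|$ letters of $w^i$ cancel.
For a large positive multiple $r$ of $t$,
the reduced word $zw^{r-i}$ equals $gw^r=w^rg$,
and the reduced form of $w^rg$ begins with $w^{r-|g|}$.
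Hence $z$ is a prefix of $www\ldots$ ending with $b$.
So $z$ is a power of $w$, and so is $g$.
\end{proof}

The nodes $w^ta^j$, with $t \in \mathbb{Z}$ and $0 \leqslant j<n$,
form a two-way infinite path in $T$, called the \emph{axis}.
Left multiplication by $w$ is an automorphism of $T$
that shifts the axis by $n$ edges.
An \emph{entrance} is a pair $(j,d)$, with $0 \leqslant j<n$ and $d \in D$,
such that $a^jd$ is off the axis;
that is, $d \notin \{w_j,-w_{j-1}\}$, with indices modulo $n$.
There are $n(k-2)$ entrances.

For the rest of the paper, let $B$ be an automaton equivalent to $A_{n,k}$,
with $m$ states and with a transition function $\delta$. Put
\[
	N=2km^2+m+1, \qquad \ell=2(nN+m+4n),
\]
and take $\Gamma$ from Lemma~\ref{lemma_girth}.
Elements of $\Phi$ also serve as names for their images in $\Gamma$,
and $g \equiv h$ means that the images are equal.

\begin{definition}
For an entrance $(j,d)$, the two \emph{marks} are
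\[
	v_1=a^jd \qquad \text{and} \qquad v_0=a^jd\,(w_0 \ldots w_j)^{-1}.
\]
The graph $G$ has the set of nodes $\Gamma$, with $v+f=vf$ for all $f \in D$.
Its initial node $v_0$ has the label $c_0$,
the node $v_1$ has the label $c_d$, and all other nodes are blank.
For $1 \leqslant t \leqslant N$,
the graph $G_t$ is $G$ with the node $w^t$ relabelled $c_{acc}$.
\end{definition}

Both marks are written above as reduced words, of length at most $2n$.
In $T$, they lie in the \emph{branch} cut off from the axis
by the edge between $a^j$ and $v_1$; see Figure~\ref{figure_witness}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,x=1.25cm,y=1.3cm,font=\small,
	blank/.style={circle,draw,inner sep=1.8pt},
	special/.style={circle,draw,fill,inner sep=1.8pt}]
\node (l) at (-2,0) {$\cdots$};
\node[blank] (xm) at (-1,0) {};
\node[blank,label=below:{$1$}] (x0) at (0,0) {};
\node[blank,label=below:{$a^j$}] (x1) at (1,0) {};
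\node[blank] (x2) at (2,0) {};
\node[blank,label=below:{$w$}] (x3) at (3,0) {};
\node (mid) at (4.2,0) {$\cdots$};
\node[special,label=below:{$w^t$}] (xt) at (5.4,0) {};
\node (r) at (6.5,0) {$\cdots$};
\node[special,label=above:{$v_0$}] (v0) at (-1,1) {};
\node[blank] (vm) at (0,1) {};
\node[special,label=above:{$v_1$}] (v1) at (1,1) {};
\draw[->] (l) -- node[above]{$a$} (xm);
\draw[->] (xm) -- node[above]{$b$} (x0);
\draw[->] (x0) -- node[above]{$a$} (x1);
\draw[->] (xt) -- node[above]{$a$} (r);
\draw[->,very thick] (v0) -- node[above]{$a$} (vm);
\draw[->,very thick] (vm) -- node[above]{$a$} (v1);
\draw[->,very thick] (v1) -- node[right]{$-d$} (x1);
\draw[->,very thick] (x1) -- node[below]{$a$} (x2);
\draw[->,very thick] (x2) -- node[above]{$b$} (x3);
\draw[->,very thick] (x3) -- node[above]{$a$} (mid);
\draw[->,very thick] (mid) -- node[above]{$b$} (xt);
\end{tikzpicture}
\caption{The axis, the marks and the goal, for $n=3$ and $j=1$.
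The route of $A_{n,k}$ on $G_t$ is drawn in bold; other edges are omitted.}
\label{figure_witness}
\end{figure}

\begin{lemma}\label{lemma_visit}
The nodes $v_0, v_1, w, w^2, \ldots, w^N$ are distinct in $\Gamma$.
For $1 \leqslant t \leqslant N$, the automaton $B$ accepts $G_t$ and not $G$,
and it visits $w^t$ on both graphs.
\end{lemma}

\begin{proof}
The word $w_0 \ldots w_j\,(-d)\,w_j \ldots w_{n-1}\,w^{N-1}$
is reduced and has length $nN+2 \leqslant \ell$.
So the path it spells from $v_0$,
which passes through $v_1, a^j, w, \ldots, w^N$,
repeats no node of $\Gamma$.
On $G_t$, the automaton $A_{n,k}$ follows this path:
it comes to $v_1$ in the state $j+1$, then to $a^j$ in the state $j$,
and continues until it accepts at $w^t$.
It does not accept $G$, which has no goal.
Thus the computations of $B$ on $G$ and on $G_t$ have different outcomes,
whereas they coincide until they reach $w^t$.
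\end{proof}

\section{Finding the way back}\label{section_trips}

Call a state $q$ of $B$ \emph{cyclic}
if the transitions on the blank label lead from $q$ back to $q$.
Let $u_q$ be the word of directions taken until $q$ first recurs,
so that $u_q$ has between $1$ and $m$ letters.

\begin{definition}
A cyclic state $q$ is \emph{anchored} at $y \in \Phi$
if $yu_qy^{-1}=w^e$ in $\Phi$, for some $e \neq 0$.
An entrance $(j,d)$ \emph{owns} all states anchored at $a^jd$,
and those states anchored at $a^j$
that move in the direction $d$ on the blank label.
\end{definition}

In other words, one turn of the cycle, begun at the node $y$ of the tree,
shifts the automaton parallel to the axis.
Up to such shifts, a state can do this at only one node.

\begin{lemma}\label{lemma_owner}
A state is anchored at no more than one of the nodes $a^j$ and $a^jd$,
where $(j,d)$ ranges over all entrances.
In particular, no state is owned by two entrances.
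\end{lemma}

\begin{proof}
Let $y$ and $z$ be among these nodes,
with $yu_qy^{-1}=w^e$ and $zu_qz^{-1}=w^{e'}$.
The number of letters $a$ minus the number of letters $-a$
is invariant under cancellation and conjugation, so $e=e'$.
Then $zy^{-1}$ commutes with $w^e$,
and $z=w^iy$ for some $i$, by Lemma~\ref{lemma_commute}.
The axis nodes nearest to $y$ and to $z$ are thus $|i|n$ edges apart.
Both are among $1,a,\ldots,a^{n-1}$, so $i=0$.
\end{proof}

It remains to show that every entrance owns two states, or four.
Fix an entrance $(j,d)$, with its graphs $G$ and $G_t$.

\begin{definition}
A \emph{trip} from $w^t$, where $1 \leqslant t \leqslant N$,
is a segment of the computation of $B$ on $G$ or on $G_t$
that begins at $w^t$, ends at a mark, and visits only blank nodes in between.
It is \emph{anchored} if its last step leads from $(p,a^j)$ to $(q,v_1)$,
where $\delta(p,c)=(q,d)$,
the state $p$ is anchored at $a^j$, and $q$ is anchored at $v_1$.
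\end{definition}

The last two states of an anchored trip are owned by $(j,d)$,
and they are distinct by Lemma~\ref{lemma_owner}.
The main lemma finds such a trip
by comparing two trips that begin and end in the same way.

\begin{lemma}\label{lemma_main}
Among any trips from more than $2km^2$ distinct nodes $w^t$,
at least one is anchored.
\end{lemma}

\begin{proof}
There are $km$ choices for the direction and the new state in the first step,
and $2m$ choices for the last configuration.
Hence two trips, from $w^t$ and $w^{t'}$ with $t \neq t'$,
agree in the first choice and end in the same configuration $(q,y)$,
where $y \in \{v_0,v_1\}$.
Every step after the first reads a blank,
so the moves of one trip, say the one from $w^t$,
are a prefix of the moves of the other.
The prefix is proper, because $w^t \not\equiv w^{t'}$.
Since both trips end in $q$, this state is cyclic,
and the trips spell words $\alpha$ and $\alpha u^r$,
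with $u=u_q$ and $r \geqslant 1$.

Let $g=yuy^{-1}$.
From $w^t\alpha \equiv y \equiv w^{t'}\alpha u^r$ it follows that
\[
	g^r \equiv w^{t-t'} \not\equiv 1.
\]
Therefore $g$ commutes with $w^{t-t'}$ in $\Gamma$.
However large $r$ may be,
the commutator of these two elements has length
at most $2(m+4n)+2nN=\ell$, so they commute in $\Phi$ as well.
By Lemma~\ref{lemma_commute}, $g=w^e$ in $\Phi$,
and $e \neq 0$ because $g \not\equiv 1$.
Thus $q$ is anchored at $y$.

Now consider the walk in $T$ that spells $u$ and ends at $y$.
Its image in $\Gamma$ is the final part of the longer trip.
The walk begins at $yu^{-1}=w^{-e}y$,
in a branch attached to the axis at $w^{-e}a^j \neq a^j$.
To reach $y$, it has to cross the edge from $a^j$ to $v_1$.
A trip meets a mark only at its end, so this crossing is the last step.
Hence $y=v_1$ and $u=u'd$ for some word $u'$.
The state $p$ before the last step precedes $q$ on its cycle,
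so $\delta(p,c)=(q,d)$ and $u_p=du'$.
Finally, $a^ju_pa^{-j}=v_1uv_1^{-1}=w^e$, and $p$ is anchored at $a^j$.
\end{proof}

\section{Lower bound for returning automata}\label{section_returning}

A returning automaton makes a trip after it has seen the goal.

\begin{lemma}\label{lemma_returning}
If $B$ is returning, then, for every entrance, there is an anchored trip
such that $B$, started on $G$ in the last configuration of this trip, accepts.
\end{lemma}

\begin{proof}
On $G_t$, the automaton visits $w^t$, by Lemma~\ref{lemma_visit},
and later accepts at $v_0$.
So a trip begins at its last visit to $w^t$.
One of these $N$ trips is anchored, by Lemma~\ref{lemma_main}.
The accepting computation that follows this trip avoids $w^t$,
and therefore runs in the same way on $G$.
\end{proof}

\begin{theorem}\label{theorem_returning}
For all $k \geqslant 3$ and $n \geqslant 2$,
every returning automaton equivalent to the $n$-state automaton $A_{n,k}$
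over $S_k$ has at least $2n(k-2)$ states.
\end{theorem}

\begin{proof}
Each of the $n(k-2)$ entrances owns the last two states
of the trip given by Lemma~\ref{lemma_returning}.
By Lemma~\ref{lemma_owner}, all these states are distinct.
\end{proof}

\section{Lower bound for halting automata}\label{section_halting}

A halting automaton makes trips when there is no goal,
because it cannot stop after a long walk over blank nodes
without first meeting a mark.

\begin{lemma}\label{lemma_halting}
For every entrance, if the computation of $B$ on $G$
is finite or visits marks infinitely often,
then it contains an anchored trip.
\end{lemma}

\begin{proof}
The computation visits all of $w, \ldots, w^N$, by Lemma~\ref{lemma_visit}.
If it is finite, then at most $m$ configurations follow its last visit to a mark:
otherwise a state would repeat on blank nodes,
and the automaton could not stop at a blank node.
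So, in either case, at least $N-m>2km^2$ of the nodes $w^t$
are visited before some visit to a mark.
A trip begins at each of them, and Lemma~\ref{lemma_main} applies.
\end{proof}

\begin{theorem}\label{theorem_halting}
For all $k \geqslant 3$ and $n \geqslant 2$,
every halting automaton equivalent to $A_{n,k}$ has at least $2n(k-2)$ states.
\end{theorem}

\begin{proof}
Each entrance owns two states, by Lemma~\ref{lemma_halting},
and no state has two owners.
\end{proof}

\section{Lower bound for returning and halting automata}\label{section_both}

An automaton with both properties makes trips of both kinds,
and on arrival it has to know whether it has seen the goal.

\begin{theorem}\label{theorem_both}
For all $k \geqslant 3$ and $n \geqslant 2$,
every returning and halting automaton equivalent to $A_{n,k}$
has at least $4n(k-2)$ states.
\end{theorem}

\begin{proof}
Fix an entrance $(j,d)$.
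Let $p,q$ be the last two states of the trip from Lemma~\ref{lemma_returning},
and let $p',q'$ be those of the trip from Lemma~\ref{lemma_halting}.
On $G$, the configuration $(q,v_1)$ leads to acceptance,
whereas $(q',v_1)$ belongs to the computation of $B$, which does not accept.
Hence $q \neq q'$.
Since $\delta(p,c)=(q,d)$ and $\delta(p',c)=(q',d)$, also $p \neq p'$.
The states $p,p'$ are anchored at $a^j$ and the states $q,q'$ at $a^jd$.
By Lemma~\ref{lemma_owner}, these are four distinct states,
owned by this entrance and by no other.
\end{proof}

\section{Lower bound for reversible automata}\label{section_reversible}

A reversible automaton need not halt, but the same count applies to it.

\begin{theorem}\label{theorem_reversible}
For all $k \geqslant 3$ and $n \geqslant 2$,
every reversible automaton equivalent to $A_{n,k}$ has at least $4n(k-2)$ states.
\end{theorem}

\begin{proof}
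Such an automaton is returning, so Lemma~\ref{lemma_returning} applies.
Each of its configurations has at most one predecessor.
Hence its computation on $G$ is either finite,
or passes through the initial configuration,
and thus through the mark $v_0$, infinitely often.
So Lemma~\ref{lemma_halting} applies as well,
and the proof of Theorem~\ref{theorem_both} goes through unchanged.
\end{proof}

\section{Conclusion}

Theorems~\ref{theorem_returning}--\ref{theorem_reversible}
imply all four lower bounds of Martynova and Okhotin~\cite{MO}.
The distance to the upper bounds in Theorem~\ref{theorem_upper}
no longer depends on $k$:
it is $5n$ for returning automata, $4n+1$ for halting automata,
and $8n+1$ in the other two cases.
The exact values remain to be determined.

The proof uses finite graphs that look the same from almost every node,
and so it does not apply to automata on strings or on trees.
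For two-way automata over growing alphabets,
a recent preprint of Arif~\cite{Arif}
determines the cost of halting, for all large $n$, by different methods.
It would be interesting to know whether that case
also admits a short argument.

\end{document}
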